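\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\xor}{\operatorname{xor}}
\newcommand{\gs}{g_{\mathrm{stab}}}
\newcommand{\gc}{g_{\mathrm{code}}}
\newcommand{\gk}{g_{\mathrm{knap}}}

\title[Factorially many facets]{Factorially many facets for stable set, code and knapsack polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

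\begin{abstract}
Castillo and Ferroni (2026) designed a $0/1$-polytope in $\R^n$ with nearly $n!$ facets. We show that factorial growth already occurs for the basic polytopes of combinatorial optimization. The largest number of facets of the stable set polytope of a graph on $n$ vertices is $n!\,e^{-\Theta(n)}$, and the same holds for convex hulls of binary linear codes of length $n$. The $0/1$ solutions of a single linear inequality can span a polytope with $(n-O(\log^2 n))!$ facets. We deduce a dichotomy: for every class of $0/1$-polytopes defined by closure of the vertex set under Boolean operations, the largest number of facets is either at most $n(n+1)$ or at least $n!\,e^{-O(n)}$. The proofs rest on two devices. The first hides a Boolean circuit inside a face of a polytope. The second makes the coordinates spent on the circuit create facets of their own.
\end{abstract}

\maketitle

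\section{Introduction}

The polyhedral approach to a discrete optimization problem replaces its set $V\subseteq\{0,1\}^n$ of feasible solutions by $\conv(V)$ and looks for the facets. For matchings and for matroids the list is known, and it has $2^{O(n)}$ entries. For NP-hard problems, half a century of work has produced ever larger families of facets, and one would like to know how long the complete list can be.

Write $\phi(V)$ for the number of facets of $\conv(V)$. Fukuda and Ziegler asked for the maximum $g(n)$ of $\phi(V)$ when $V$ is arbitrary; see \cite{Zie}. Fleiner, Kaibel and Rote \cite{FKR} proved $g(n)=O((n-2)!)$. The first superexponential examples were the random polytopes of B\'ar\'any and P\'or \cite{BP}, and refinements of their method \cite{GGM,Fri} reached $(cn)^{n/2}$. Recently Castillo and Ferroni \cite{CF} found an explicit construction giving
\begin{equation}\label{eq:CF}
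 g(n)\ge (n-\lceil 2\log_2 n\rceil-1)!.
\end{equation}

All these examples are either random or made for the purpose. They do not tell us whether the polytopes met in optimization are anywhere near as complicated. We answer this for three classical families.
\begin{itemize}
\item \emph{Stable set polytopes} \cite{Pad,Chv}: $V$ consists of the stable sets of a graph on $n$ vertices.
\item \emph{Code polytopes}, also called cycle polytopes of binary matroids \cite{BG}: $V$ is a linear subspace of $\F_2^n$.
\item \emph{Knapsack polytopes} \cite{Bal,Hoj}: $V=\{x\in\{0,1\}^n: w\cdot x\le B\}$, where $B$ and the entries of $w$ are nonnegative integers.
\end{itemize}
Let $\gs(n)$, $\gc(n)$ and $\gk(n)$ be the respective maxima of $\phi(V)$. Exponential lower bounds are classical; they come from clique, parity and cover inequalities. We know of no earlier superexponential lower bound for any of the three.

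\begin{theorem}\label{thm:main}
There are constants $0<c<C<1$ such that, for all large $n$,
\[
 c^n\,n!\le \gs(n)\le C^n\,n!\qquad\text{and}\qquad c^n\,n!\le \gc(n)\le C^n\,n!.
\]
\end{theorem}

So graphs and codes reach the factorial scale, but stay exponentially far below $g(n)$. A single linear inequality gets much closer.

\begin{theorem}\label{thm:knap}
We have $\gk(n)\ge (n-O(\log^2 n))!$, and hence
\[
 \log \gk(n)=n\log n-n+O(\log^3 n).
\]
The lower bound holds for knapsacks in which all but $O(\log^2 n)$ items have weight $1$.
\end{theorem}

Theorem~\ref{thm:main} has a general consequence. Let $\mathcal O$ be any set of Boolean operations $\{0,1\}^k\to\{0,1\}$, of arbitrary arities $k\ge1$. Let $g_{\mathcal O}(n)$ be the maximum of $\phi(V)$ over the sets $V\subseteq\{0,1\}^n$ that are closed under applying these operations coordinatewise. This is the standard way to classify Boolean constraints. For instance, closure under $\wedge$ defines Horn formulas, closure under the ternary majority $\maj$ defines $2$-SAT, and closure under $\xor(x,y,z)=x+y+z \bmod 2$ defines linear systems over $\F_2$ \cite{Sch}.

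\begin{theorem}\label{thm:dich}
If both $\wedge$ and $\vee$, or both $\maj$ and $\xor$, can be composed from $\mathcal O$, then $g_{\mathcal O}(n)\le n(n+1)$. In every other case $g_{\mathcal O}(n)\ge n!\,e^{-O(n)}$.
\end{theorem}

Thus the growth of such a class is at most quadratic or else factorial. It is never merely exponential.

There are two obstacles between \eqref{eq:CF} and these theorems. The first is that the usual reductions do not preserve large numbers of facets. Every $0/1$-polytope is a face of an asymmetric traveling salesman polytope \cite{BS}, but the dimension may grow exponentially. Reductions of polynomial size \cite{Mak,FMPT,FKM} realize a polytope only as a \emph{projection} of a face, and a projection may have far more facets than the original. The polytope of \cite{CF} is an example: it is the convex hull of $O(n)$ hypersimplices, and so a projection of a polytope with $O(n^2)$ facets \cite{Bal2}. We get around this by allowing the circuit behind a reduction to run disconnected from its input. These idle runs form a face, and an inequality that is tight on this face cannot make use of the auxiliary coordinates. The effect resembles the removal of garbage bits in reversible computation \cite{Ben}. Together with the construction of \cite{CF}, this proves Theorem~\ref{thm:knap}.

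The second obstacle is size. Each auxiliary coordinate costs a factor of about $n$ in the comparison with $n!$. The construction of \cite{CF} needs the number of ones in a vector. A knapsack inequality counts them for free, but a circuit needs linearly many gates, which leaves only $n^{\varepsilon n}$ facets. Our remedy is to use the coordinates twice. They are arranged in levels of geometrically decreasing size. On some vertices of the polytope a level works as a circuit that counts the level below, and on others it is itself being counted by the level above. Only $O(n/\log n)$ coordinates are wasted. The source of the facets is the idea of Castillo and Ferroni: lift by a convex function of the count, written with logarithmically many digits, so that every maximal chain gives a facet.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\log$ is the natural logarithm. For a vector $x$ and a set $A$ of coordinates, $|x|$ is the sum of the entries of $x$ and $x_A$ is its restriction to $A$. A \emph{face} of $V\subseteq\{0,1\}^E$ is the vertex set of a face of $\conv(V)$. Two standard facts will be used throughout.
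\begin{enumerate}[(F1)]
\item If $F$ is a face of $V$, then $\phi(F)\le\phi(V)$.
\item If $\conv(V)\subseteq\R^d$ is full-dimensional and every $d$-simplex with vertices in $V$ has volume at least $\Delta/d!$, then $\phi(V)\le (d+1)!\vol(\conv V)/\Delta$. One may always take $\Delta=1$.
\end{enumerate}
For (F2), triangulate $\conv(V)$ and note that each of its facets contains a facet of one of the simplices. A $d$-dimensional set $V$ projects isomorphically onto some $d$ of its coordinates, so $\phi(V)\le(n+1)!$ for every $V\subseteq\{0,1\}^n$.

The \emph{three classes} are the families of stable sets of graphs, the affine subspaces over $\F_2$, and the knapsack sets. Allowing affine subspaces does not change $\gc$, since complementing coordinates makes them linear. Each class is closed under products with $\{0,1\}$, so the three maxima are nondecreasing in $n$.

A \emph{partition extension} of $V$ is a nonempty set obtained by adjoining new $0/1$ coordinates and imposing equations of the form $|x_A|=1$.

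\begin{proposition}\label{prop:closure}
Let $V$ be a face of a member of one of the three classes. Then every partition extension $V'$ of $V$ is a face of a member of the same class, on the same coordinates as $V'$.
\end{proposition}

\begin{proof}
By induction on the number of equations, it suffices to take a member $U$ and exhibit a nonempty set $\{x\in U:|x_A|=1\}$ as a face of another member. For a graph, make $A$ a clique; then $|x_A|\le1$ is valid. For an affine subspace, impose $|x_A|\equiv1\pmod 2$; then $|x_A|\ge1$ is valid. For a knapsack $w\cdot x\le B$, pass to
\[
 w\cdot x+(B+1)|x_A|\le 2B+1;
\]
then $|x_A|\le1$ is valid. In each case equality defines the required face.
\end{proof}

The \emph{nodes} of a circuit are its inputs and its gates, and its \emph{size} is the number of nodes. Each gate applies an arbitrary Boolean function to two distinct earlier nodes, and all outputs are gates. We use the customary encoding of a computation. Each node $u$ has two \emph{literals}, $(u,0)$ and $(u,1)$. Each gate has four \emph{rows}, those of its truth table. A row assigns values to three nodes, namely the gate and its two predecessors.

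Literals and rows are the \emph{elements} of the circuit. The two literals of a node form a \emph{cell}, and so do the four rows of a gate. A \emph{run} is a choice of one element from each cell such that the chosen rows agree with the chosen literals. There is exactly one run for each input.

The incidence vectors $y$ of runs are defined by partition equations. Each cell sums to $1$, and for each gate and each of its three nodes $u$,
\[
 y_{(u,0)}+\sum_{\rho}y_\rho=1,
\]
where $\rho$ ranges over the rows of that gate which assign $1$ to $u$.

Next we need digits. Let $s\in\Z^{4p}$ list each of the numbers $\pm1,\pm2,\dots,\pm2^{p-1}$ twice.

\begin{proposition}\label{prop:digits}
Every integer of absolute value less than $2^p$ equals $s\cdot y$ for some $y\in\{0,1\}^{4p}$. The $0/1$ solutions of $s\cdot y=0$ span the hyperplane $s^\perp$.
\end{proposition}

\begin{proof}
The first claim is binary expansion. For the second, let a linear functional vanish on all solutions. The solutions $\{2^i,-2^i\}$ show that its four coefficients at scale $2^i$ are $\alpha_i,\alpha_i,-\alpha_i,-\alpha_i$. The solutions $\{2^{i+1},-2^i,-2^i\}$ give $\alpha_{i+1}=2\alpha_i$. So the functional is a multiple of $s$.
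\end{proof}

Finally, we record that the staircase triangulation of a product of simplices survives small changes of the heights. A \emph{staircase} in $\{0,\dots,K\}^r$ is a maximal chain $0=t^0<t^1<\dots<t^m$ in the coordinatewise order, where $m=Kr$. The number of staircases is
\begin{equation}\label{eq:stairs}
 \frac{(Kr)!}{(K!)^r}\ge (r/e)^{Kr}.
\end{equation}
A function on $\{0,\dots,K\}^r$ is \emph{separable} if it is a sum of functions of one coordinate each.

\begin{proposition}\label{prop:stairs}
Fix a staircase. A separable function that vanishes on it is zero. If $f$ satisfies $\bigl|f(t)-|t|^2\bigr|\le 1/(4m)$ for all $t$, then there is a separable function $\psi\ge f$ with $|\psi|\le m^2+1$ that equals $f$ exactly on the staircase.
\end{proposition}

\begin{proof}
Give the pair $(\gamma,k)\in[r]\times[K]$ the number $\ell$ if step $\ell$ of the staircase raises coordinate $\gamma$ from $k-1$ to $k$. Let $I(t)\subseteq[m]$ consist of the numbers of the pairs with $k\le t_\gamma$. Then $I(t)$ has $|t|$ elements, and it is an initial segment exactly when $t$ lies on the staircase.

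The separable functions are those of the form $\psi(t)=\psi(0)+\sum_{\ell\in I(t)}\delta_\ell$. Here $\delta_\ell=\psi(t^\ell)-\psi(t^{\ell-1})$, so they interpolate arbitrary values on the staircase, and do so uniquely. Let $\psi$ interpolate $f$. Then $|\delta_\ell-(2\ell-1)|\le 1/(2m)$, which gives the bound on $|\psi|$. Off the staircase we have $\sum_{\ell\in I(t)}(2\ell-1)\ge|t|^2+2$, and therefore $\psi(t)-f(t)\ge 2-(2m+2)/(4m)>0$.
\end{proof}

\section{The construction}

\subsection{Hiding a circuit in a face}

\begin{theorem}\label{thm:hide}
Let $V\subseteq\{0,1\}^E$ and $T\subseteq E$, and let $R\subseteq\{0,1\}^T$ be recognized by a circuit of size $L$. Put $W=\{x\in V:x_T\in R\}$ and fix $x^0\in W$. There are a partition extension $V'$ of $V$ and a face $F$ of $V'$ such that the poset of faces of $V'$ containing $F$ is isomorphic to the poset of faces of $W$ containing $x^0$. The extension uses $O(L)$ new coordinates and $O(L)$ equations, none of which involves $E\setminus T$.

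In particular, $\phi(V')$ is at least the number of facets of $W$ containing $x^0$.
\end{theorem}

\begin{proof}
For $i\in T$ let $d_i(x)$ be $x_i$ if $x^0_i=0$, and $1-x_i$ otherwise. Adjoin coordinates $\tau$ and $u_i,v_i$ for $i\in T$, subject to
\[
 u_i=d_i(x)+v_i,\qquad v_i\le\tau,\qquad d_i(x)\le 1-\tau .
\]
These become partition equations once we adjoin complementary and slack coordinates. Adjoin also a vector $y$, constrained to be an accepting run of the circuit on the input $x^0_T+u \bmod 2$. Call $u$ \emph{accepted} if this run exists, and denote it by $y(u)$. Note that $u=0$ is accepted. This defines $V'$.

The complements, the slacks and the $v_i$ are affine functions of the other coordinates, so we may disregard them. Then $V'$ consists of the points
\[
 (x,\tau,u,y(u))\quad\text{with $x\in V$, $u$ accepted, and }
 \begin{cases}u=d(x)&\text{if }\tau=0,\\ d(x)=0&\text{if }\tau=1.\end{cases}
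\]
In both cases $x\in W$, and the projection $V'\to W$ is onto.

Let $F$ be the face of $V'$ on which $x=x^0$. Write an affine function vanishing on $F$ as $\alpha(x)+\beta(\tau,u,y)$ with $\alpha(x^0)=0$. Then $\beta$ vanishes at $(1,u,y(u))$ for every accepted $u$, and also at $(0,0,y(0))$. Hence $\beta$ does not depend on $\tau$, and it vanishes on all of $V'$. It follows that the faces of $V'$ containing $F$ are exactly the preimages of the faces of $W$ containing $x^0$.
\end{proof}

The following consequence is not needed below, but it shows how much more the theorem retains than a projection does.

\begin{corollary}
Let $X\subseteq\{0,1\}^n$ be nonempty and recognized by a circuit of size $L$. Each of the three classes has a member with $O(L)$ coordinates whose face lattice contains the face lattice of $\conv(X)$ as an interval.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hide} and Proposition~\ref{prop:closure} to the cube $V=\{0,1\}^{n+1}$ and the pyramid $R=\{0\}\cup(X\times\{1\})$, with $x^0=0$ its apex.
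\end{proof}

We can now settle the knapsack case. The set $W$ in the next proof is a variant of the polytope of \cite{CF}.

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
Let $m\ge2$, and let $p$ be least with $2^p>m(m+1)/2$. On coordinates $x\in\{0,1\}^m$ and $z,y\in\{0,1\}^{4p}$, put
\[
 V=\{(x,z,y):|x|=s\cdot z\},\qquad
 W=\bigl\{(x,z,y)\in V: 2\,s\cdot y=(s\cdot z)(s\cdot z+1)\bigr\}.
\]
For a permutation $\pi$ of $[m]$, the inequality $\sum_i\pi(i)x_i\ge s\cdot y$ is valid on $W$. It is tight exactly when $x$ is the indicator vector of $\pi^{-1}([k])$ for some $0\le k\le m$. By Proposition~\ref{prop:digits}, the tight points with $x=0$ span a linear space of dimension $8p-2$, and the values $k=1,\dots,m$ add $m$ more dimensions. The set $W$ lies in a hyperplane of $\R^{m+8p}$, and some of its points are not tight. So the inequality defines a facet of $W$ containing the origin. This facet determines $\pi$.

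After complementing the $z_i$ with $s_i>0$, the set $V$ is the face of a knapsack set on which the knapsack inequality is tight. The equation defining $W$ involves only $z$ and $y$, and schoolbook arithmetic checks it with $O(p^2)$ gates. By Theorem~\ref{thm:hide}, Proposition~\ref{prop:closure} and (F1), some knapsack polytope with $m+O(\log^2m)$ items has at least $m!$ facets. No partition equation involves $x$, so these $m$ items keep weight $1$.

Take $m=n-O(\log^2n)$. The formula for $\log\gk(n)$ follows from $\gk(n)\le(n+1)!$ and Stirling's approximation.
\end{proof}

\subsection{Towers}

From now on $K$ is a fixed integer, implicit constants may depend on it, and $n$ is large.

Let $V\subseteq\{0,1\}^E$, where $E=D_1\sqcup\dots\sqcup D_h\sqcup T$ has at most $n$ elements and $h\le\log n$. Suppose that each \emph{layer} $D_j$ is divided into $r_j\ge2$ \emph{groups} of $K$ coordinates. For each group $\gamma$ fix a basis $b_\gamma(1),\dots,b_\gamma(K)$ of $\R^\gamma$ consisting of $0/1$ vectors, and put $b_\gamma(0)=0$. For $t\in\{0,\dots,K\}^{r_j}$ write $b_j(t)=(b_\gamma(t_\gamma))_\gamma\in\{0,1\}^{D_j}$.

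Fix also $w\in\Z^E$ with $w_T=0$ and $\|w\|_1\le n^h$. We call $x_T$ the \emph{pattern} of $x$. A point $x\in V$ is \emph{cheapest} if it minimizes $w\cdot x$ among the points of $V$ with the same pattern.

\begin{definition}\label{def:tower}
These data form a \emph{tower} of overhead $L$ if there are disjoint sets $R_0,\dots,R_h\subseteq\{0,1\}^T$ with the following properties.
\begin{enumerate}[(a)]
\item The set $R_0$ affinely spans $\R^T$. For every $z\in R_0$, the point $(0,z)$ lies in $V$ and is the only cheapest point with pattern $z$.
\item For $j\ge1$, every cheapest $x$ with $x_T\in R_j$ vanishes on $D_1\cup\dots\cup D_{j-1}$ and satisfies $x_{D_j}=b_j(t)$ for some $t=t(x)$. Every $t\in\{0,\dots,K\}^{r_j}$ arises in this way.
\item A circuit of size $L$ decides which $R_j$, if any, contains a given $z$. If $j\ge1$ and $z$ is the pattern of a cheapest point $x$, it also outputs $w\cdot x$ and $|t(x)|$.
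\end{enumerate}
\end{definition}

Condition (b) says nothing about the layers after $D_j$. This is where we will put the circuit that counts $D_j$.

\begin{theorem}\label{thm:tower}
If a member of one of the three classes is a tower of overhead $L$, then this class has a member with $\#E+O(L+\log^3n)$ coordinates and at least
\[
 4^{-n}\prod_{j=1}^h (r_j/e)^{Kr_j}
\]
facets.
\end{theorem}

\begin{proof}
Let $Q$ be a power of two with $n^5\le Q<2n^5$, and put $Q_j=Q^{h+1-j}$ for $0\le j\le h$. Define the height $\eta$ of a pattern by $\eta(z)=0$ for $z\in R_0$, and by
\[
 \eta(x_T)=Q_0\,w\cdot x+Q_j\,|t(x)|^2\qquad\text{for cheapest $x$ with $x_T\in R_j$, $j\ge1$.}
\]
This is well defined by (c). Choose $p=O(\log^2n)$ with $|\eta|<2^p$. Let $e_0=0$, and let $e_1,\dots,e_h$ be the unit vectors of $\R^h$. Put
\[
 W=\bigl\{(x,e_j,y)\;:\;0\le j\le h,\ x\in V,\ x_T\in R_j,\ y\in\{0,1\}^{4p},\ s\cdot y=\eta(x_T)\bigr\}.
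\]

Choose a staircase in $\{0,\dots,K\}^{r_j}$ for every $j\ge1$. We will construct a facet of $W$ of the form
\begin{equation}\label{eq:facet}
 \Lambda(x,\mu,y):=Q_0\,w\cdot x+\sum_{j=1}^h\bigl(a_j\cdot x_{D_j}+\beta_j\mu_j\bigr)-s\cdot y\ge0,
\end{equation}
with $\|a_j\|_1+|\beta_j|\le C_Kn^3Q_j$ for a constant $C_K$.

\emph{The coefficients.} We work downwards from $j=h$. Given $a_{j+1},\dots,a_h$, let $\varepsilon_j(t)$ be the minimum of $\sum_{i>j}a_i\cdot x_{D_i}$ over the cheapest $x$ with $x_T\in R_j$ and $t(x)=t$. For large $n$,
\[
 |\varepsilon_j(t)|\le 2C_Kn^3Q_j/Q\le Q_j/(4n).
\]
So Proposition~\ref{prop:stairs} applies to $f_j(t)=|t|^2-\varepsilon_j(t)/Q_j$ and gives a separable function $\psi_j$. Since the $b_\gamma(k)$ form bases, there are unique $a_j$ and $\beta_j$ with
\[
 a_j\cdot b_j(t)+\beta_j=Q_j\psi_j(t)\qquad\text{for all }t.
\]
We have $|\psi_j|\le n^2+1$, and $\R^K$ has only finitely many $0/1$ bases. Hence the required bound holds with $C_K$ depending only on $K$.

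\emph{Validity.} Consider a point $(x,e_j,y)\in W$. If $x$ is not cheapest, then $w\cdot x$ exceeds the minimum for its pattern by at least $1$, and $\Lambda\ge Q_0-O(n^3Q_1)>0$. If $x$ is cheapest and $j=0$, then $\Lambda=0$ by (a). If $x$ is cheapest, $j\ge1$ and $t=t(x)$, then (b) gives
\[
 \Lambda=Q_j\psi_j(t)+\sum_{i>j}a_i\cdot x_{D_i}-Q_j|t|^2\ \ge\ Q_j\bigl(\psi_j(t)-f_j(t)\bigr)\ \ge\ 0 .
\]
For every $t$, some $x$ attains equality in the first inequality. Thus the values of $t(x)$ on the tight points with $\mu=e_j$ form exactly the $j$-th staircase. In particular, different choices of staircases give different faces. These faces are proper, because $r_1\ge2$.

\emph{Dimension.} Let an affine function $\Lambda'$ vanish on all tight points. These include the points $((0,z),0,y)$ with $z\in R_0$ and $s\cdot y=0$. By (a) and Proposition~\ref{prop:digits}, $\Lambda'$ has no constant term, does not involve $x_T$, and depends on $y$ through a multiple of $s\cdot y$. After subtracting a multiple of $\Lambda$, we may assume that
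\[
 \Lambda'=\sum_{j=1}^h(a'_j\cdot x_{D_j}+\beta'_j\mu_j).
\]
Suppose that $a'_i=0$ for all $i>j$. By (b), the separable function $a'_j\cdot b_j(t)+\beta'_j$ vanishes on the $j$-th staircase. So it is zero, which means that $a'_j=0$ and $\beta'_j=0$. Downward induction gives $\Lambda'=0$. Hence the tight points affinely span a hyperplane, and \eqref{eq:facet} is a facet.

\emph{Conclusion.} By \eqref{eq:stairs}, $W$ has at least $\prod_j(r_j/e)^{Kr_j}$ facets. It has at most $4^n$ points, so some point $x^0$ lies on at least a $4^{-n}$ fraction of them. The set $W$ is cut out of $V\times\{0,1\}^{h+4p}$ by a condition on $(x_T,\mu,y)$. By (c), this condition has a circuit of size $L+O(hp)$, since multiplication by $Q_j$ is a shift of digits. Now apply Theorem~\ref{thm:hide}, Proposition~\ref{prop:closure} and (F1).
\end{proof}

\subsection{Levels that count one another}\label{sec:levels}

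We now build towers of stable sets and of codewords, on a common plan. Let $K=4^\kappa-1$, where $\kappa$ is a constant to be chosen shortly. For an integer $r\ge2$ put
\[
 H=\lceil\log_2\log_2n\rceil,\qquad m_i=2^{H-i}r\quad(1\le i\le H),\qquad N=6K\sum_{i=1}^H m_i .
\]
We assume $N\le n$, so that $r=O(n/\log n)$. There are $H$ \emph{levels} $E_1,\dots,E_H$. Level $i$ has $6m_i$ groups of $K$ coordinates, namely $m_i$ groups in each of six \emph{colors}. The groups of color $c$ in level $i$ form the layer $D_{i,c}$. The $h=6H$ layers are ordered lexicographically.

A \emph{state} of level $i$ is a vector $t\in\{0,\dots,K\}^{6m_i}$ indexed by its groups, written with $2\kappa$ bits per entry. Let $\nu(t)$ be its number of nonzero entries. A state \emph{has color $c$} if it vanishes on the groups of all other colors.

The \emph{census} of a state lists, for each color, the sum $\sigma$ of the entries of that color and the number $\nu$ of nonzero ones. The censuses of states of color $c$ are easy to recognize: the pair for color $c$ satisfies $0\le\nu\le m_i$ and $\nu\le\sigma\le K\nu$, and the other five pairs are zero. Every state with such a census has color $c$. The \emph{report} of a state of level $i$ is its census in binary if $i<H$, and is the state itself if $i=H$.

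A binary tree of adders sums $m$ numbers of $2\kappa$ bits with $\sum_\ell (m/2^\ell)\,O(\kappa+\ell)=O(\kappa m)$ gates. Hence, for $i<H$, the report is computed by a circuit $\mathcal C_i$ of size at most $C_0\kappa m_i$, with $C_0$ an absolute constant. Fix $\kappa$ so that $K\ge6C_0\kappa$. Then
\begin{equation}\label{eq:fits}
 \operatorname{size}(\mathcal C_i)\le Km_{i+1}/3 .
\end{equation}
This is why the circuit counting one level fits into the next, although the next is half as large.

Give the two literals of each node the colors $1,2$, and the four rows of each gate the colors $3,4,5,6$. By \eqref{eq:fits}, each color is used at most $Km_{i+1}/3$ times. We pad the color classes as needed with \emph{dummy} elements. Each dummy is a cell by itself and belongs to every run. Level $i+1$ will be made from the elements of $\mathcal C_i$, and level $1$ from dummies alone. In every level, a cell contains at most one element of each color.

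\begin{proposition}\label{prop:towers}
If $N\le n-C_1n/\log n$ for a sufficiently large constant $C_1$, then the stable sets of some graph, and also some linear code, form a tower with layers $D_{i,c}$ and overhead $O(n/\log n)$. The implicit constant does not depend on $C_1$.
\end{proposition}

\begin{proof}[Proof for stable sets]
Pad each color class of level $i$ to $Km_i$ elements and divide it into groups of $K$. These elements are the vertices of $E_i$. Name the vertices of a group $\gamma$ as $(\gamma,1),\dots,(\gamma,K)$, and let $b_\gamma(k)$ be the unit vector of $(\gamma,k)$.

The set $T$ contains two vertices $q,q'$ and a \emph{flag} $f_{i,c}$ for each layer. For each level it also contains a \emph{port}, consisting of two vertices for every bit of the report, one for each value of the bit. For uniformity, we regard port $H$ as the set of input literals of $\mathcal C_H$, and put $E_{H+1}=\emptyset$. The edges are as follows.
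\begin{enumerate}
\item Each cell is a clique, and each row is joined to the literals that it contradicts.
\item The vertex $(\gamma,k)\in E_i$ is joined to those input literals of $\mathcal C_i$ that contradict $t_\gamma=k$.
\item For $i<H$, each vertex of port $i$ is joined to the output literal of $\mathcal C_i$ that it contradicts.
\item The flag $f_{i,c}$ is joined to all vertices of all levels except $E_i$ and $E_{i+1}$. The vertices $q,q'$ are joined to all vertices of all levels.
\end{enumerate}
There are no edges inside $T$ or inside a layer. Let $w=-n^i$ on $E_i$. Let $R_0$ consist of all patterns containing $q$ or $q'$. Then (a) holds. Let $R_{i,c}$ consist of the patterns made of $f_{i,c}$, the vertices of port $i$ that spell the report of some state of color $c$, and nothing else.

Take a cheapest stable set with a pattern in $R_{i,c}$. Outside $T$ it lies in $E_i\cup E_{i+1}$. It maximizes first the number of its vertices in $E_{i+1}$, and then the number in $E_i$.

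Suppose that $i<H$. By (1), a stable set has at most one vertex in each cell of $E_{i+1}$. By (1) and (3), the ways to meet all these cells are exactly the runs of $\mathcal C_i$ on states $t$ with the prescribed report. Such states exist, so a cheapest set contains one of these runs. If $i=H$, the pattern prescribes $t$ directly. In both cases $t$ has color $c$.

By (2), the vertices of $E_i$ that remain available are the $(\gamma,t_\gamma)$ with $t_\gamma\ne0$. They lie in the single layer $D_{i,c}$, so all of them are taken. Their number $\nu(t)$ is determined by the report, so every state with this report gives a cheapest set. This proves (b).

The weight of a cheapest set is $-n^{i+1}k_{i+1}-n^i\nu(t)$, where $k_{i+1}$ is the number of cells in $E_{i+1}$. We have $\#T=O(r+\log^2n)$. Recognizing the patterns, taking the census of port $H$, and evaluating the weight need $O(r)+(\log n)^{O(1)}=O(n/\log n)$ gates. This proves (c). Finally, $\#E=N+\#T\le n$ when $C_1$ is large.
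\end{proof}

\begin{proof}[Proof for codes]
Pad each color class of level $i$ to $Km_i/3$ elements. Every element $e$ now gets three coordinates $e^0,e^1,e^2$, and we put
\[
 \bar x_e=x_{e^0}+x_{e^1}+x_{e^2}\in\F_2 .
\]
A group consists of the coordinates of $K/3$ elements of one color. A \emph{pair} is the indicator vector of two coordinates of the same element. The $K$ pairs of a group $\gamma$ form a basis of $\R^\gamma$.

Identify $\{0,\dots,K\}$ with $\F_2^{2\kappa}\cong\F_4^\kappa$ by binary expansion, and let $\omega\in\F_4\setminus\F_2$. The space $\F_4^\kappa$ has $K/3$ one-dimensional subspaces. In each group, assign generators $\ell_e$ of these subspaces bijectively to the elements $e$. Define the \emph{label} of the group by
\[
 \lambda_\gamma(x)=\sum_{e}\bigl(x_{e^1}\,\ell_e+x_{e^2}\,\omega\ell_e\bigr),
\]
summing over its elements. The three pairs of $e$ have labels $\ell_e$, $\omega\ell_e$ and $(1+\omega)\ell_e$. So each $k\in[K]$ is the label of exactly one pair, and we call this pair $b_\gamma(k)$.

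The set $T$ consists of three coordinates for each flag $f_{i,c}$, and three for each bit of the report of each level. The latter form the ports. The code is defined by the following equations over $\F_2$.
\begin{enumerate}
\item For each cell $A$ of level $i$, $\sum_{e\in A}\bar x_e=\sum_c\bar x_{f_{i-1,c}}$. For $i=1$ the right side is $0$.
\item For each gate and each of its three nodes $u$, $\bar x_{(u,1)}=\sum_\rho\bar x_\rho$. Here $\rho$ ranges over the rows of the gate that assign $1$ to $u$.
\item Each bit of each label in level $i$ equals $\bar x_{(u,1)}$, where $u$ is the corresponding input of $\mathcal C_i$. For $i=H$ it equals the value of $\bar x$ at the corresponding bit of port $H$.
\item For $i<H$ and each output $u$ of $\mathcal C_i$, $\bar x_{(u,1)}$ equals the value of $\bar x$ at the corresponding bit of port $i$.
\end{enumerate}
Let $w=n^i$ on $E_i$. A cheapest codeword therefore minimizes the number of ones in $E_H$, then in $E_{H-1}$, and so on.

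Let $R_0$ consist of the patterns on which $\bar x$ vanishes. Since $\{000,110,101,011\}$ affinely spans $\R^3$, property (a) holds. Let $R_{i,c}$ consist of the patterns for which $\bar x$ is $1$ on $f_{i,c}$, spells the report of a state of color $c$ on port $i$, and vanishes on all other flags and ports.

Fix such a pattern and a state $t$ with this report. Put ones at the coordinates $e^0$ of the elements in the run of $\mathcal C_i$ on $t$ (if $i<H$), put $b_\gamma(t_\gamma)$ on each group $\gamma$ of level $i$, and put zeros on the other levels. This is a codeword with the given pattern: all labels in level $i+1$ are zero, and $\bar x$ vanishes on level $i$. It has $k_{i+1}$ ones in level $i+1$ and $2\nu(t)$ ones in level $i$, where $k_{i+1}$ again counts cells.

Now let $x$ be any cheapest codeword with this pattern. By comparison with the codeword just built, $x$ vanishes above level $i+1$. If $i<H$, then by (1) each cell of level $i+1$ contains a one, and hence exactly one. By (2) and (4), these ones select the run of $\mathcal C_i$ on some state $t$ with the prescribed report. If $i=H$, the pattern prescribes $t$. In both cases, (3) shows that the labels in level $i$ are the entries of $t$.

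Thus $\nu(t)$ groups of color $c$ have a nonzero label. Pick a one in each of them. These ones lie in different cells, and by (1) each of those cells contains an even number of ones. By minimality, each of these $\nu(t)$ cells contains exactly two ones, and the other cells of level $i$ contain none.

We claim that the two ones in a cell belong to the same element. This is clear for dummies. If $c\ge3$, all cells of literals in level $i$ are empty. Two different rows of a gate disagree at some node, so they would violate (2). If $c\le2$, all cells of rows in level $i$ are empty. Two different literals of a node $u$ would give $\bar x_{(u,1)}=1$, and this also violates (2), because every node is a gate or feeds one. This proves the claim.

It follows that $x$ restricts to $b_\gamma(t_\gamma)$ on every group $\gamma$ of level $i$. By minimality it vanishes on the lower levels. Its weight $n^{i+1}k_{i+1}+2n^i\nu(t)$ depends only on the report, so all the codewords built above are cheapest. This proves (b). Property (c) and the bound on $\#E$ follow as for stable sets.
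\end{proof}

\section{Asymptotics}

We first prove the upper bound, for a class larger than the two in Theorem~\ref{thm:main}. Recall that the sets closed under $\maj$ are exactly those determined by their projections to pairs of coordinates, that is, the solution sets of $2$-SAT formulas. The nonempty sets closed under $\xor$ are the affine subspaces of $\F_2^n$; see \cite{Sch}.

\begin{proposition}\label{prop:upper}
There is a constant $\theta<1$ such that $\phi(V)=O(\theta^n n!)$ for every $V\subseteq\{0,1\}^n$ closed under $\maj$ or under $\xor$.
\end{proposition}

\begin{proof}
Coordinate projections preserve both closure properties, and $\theta^nn!$ is nondecreasing for $n\ge1$ if $\theta\ge1/2$. So we may assume that $V$ is full-dimensional and $n$ is large.

A sign vector $\sigma\in\{-,0,+\}^n$ with support $S$ orders $\{0,1\}^S$ coordinatewise, with the order reversed in the negative coordinates. Let $V_\sigma$ be the set of maximal points of the projection of $V$ to $S$. Put $\delta=10^{-5}$. We claim that
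\begin{equation}\label{eq:few}
 \#V_\sigma\le e^{\delta n}\ \text{ for all }\sigma\qquad\Longrightarrow\qquad\phi(V)\le2^{-n}n! .
\end{equation}

Let $a\cdot x\le a_0$ be a facet such that $a$ has sign vector $\sigma$, and put $d=\#S$. The projections of its vertices lie in $V_\sigma$ and affinely span a hyperplane of $\R^S$. So the inequality also defines a facet of the $d$-polytope $P_\sigma$ spanned by $V_\sigma$ and the least point of $\{0,1\}^S$.

This polytope has $M\le e^{2\delta n}$ vertices, all at distance $\sqrt d/2$ from the center $o$ of the cube. For a standard Gaussian vector $\xi\in\R^d$,
\[
 \mathbb E\max_{v\in P_\sigma}\xi\cdot(v-o)\le\tfrac{\sqrt d}{2}\sqrt{2\log M}
 \qquad\text{and}\qquad \mathbb E\|\xi\|_2\ge\sqrt{d/2}.
\]
So the mean width of $P_\sigma$ is at most $2\sqrt{\log M}$. Urysohn's inequality \cite{Schn} says that a ball has the largest volume among convex bodies of given mean width. The unit ball has volume at most $(2\pi e/d)^{d/2}$, and therefore
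\[
 d!\vol(P_\sigma)\le(2\pi e\,d\log M)^{d/2}\le(6\sqrt\delta\,n)^n .
\]
Apply (F2) and sum over the $3^n$ sign vectors. This gives $\phi(V)\le(n+1)(18e\sqrt\delta)^nn!$, which proves \eqref{eq:few}.

Now fix a sufficiently small $\varepsilon>0$. Suppose that $V$ is defined by a $2$-SAT formula. As $V$ is full-dimensional, we may assume that each clause involves two different variables. Choose a maximal family of clauses on pairwise disjoint variables. If it has at least $\varepsilon n$ members, then $\vol(\conv V)\le2^{-\varepsilon n}$ and (F2) applies. Otherwise, fewer than $2\varepsilon n$ variables meet all clauses. Fixing these variables shows that $V$ is a union of at most $4^{\varepsilon n}$ subcubes. Each subcube contributes at most one point to $V_\sigma$, so \eqref{eq:few} applies.

Suppose instead that $V$ is an affine subspace of codimension $k$ over $\F_2$. The differences of its points lie in a sublattice of $\Z^n$ of index $2^k$. If $k\ge\varepsilon n$, we use (F2) with $\Delta=2^k$. Otherwise, note that every projection of $V$ has codimension at most $k$. Take a point of $V_\sigma$ and consider the coordinates in which it differs from the greatest point of $\{0,1\}^S$. By maximality, they support no nonzero vector parallel to the projection, so there are at most $k$ of them. Hence $\#V_\sigma\le\sum_{i\le\varepsilon n}\binom ni\le e^{\delta n}$, and \eqref{eq:few} applies again.
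\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stable sets are the solutions of a $2$-SAT formula, so both upper bounds follow from Proposition~\ref{prop:upper}.

For the lower bounds, take the largest $r$ in Section~\ref{sec:levels} for which $N\le n-C_1n/\log n$. Increasing $r$ by one changes $N$ by $O(\log n)$, so $N=n-O(n/\log n)$. Let $C_1$ be large. Then Proposition~\ref{prop:towers} and Theorem~\ref{thm:tower} give a graph and a code, each with at most $n$ coordinates, for which
\[
 \log\phi\ \ge\ \sum_{i=1}^H6Km_i\log(m_i/e)-n\log4 .
\]
We have $m_i=2^{1-i}m_1$ and $m_1\ge N/(12K)$. Since $\sum_i(i-1)m_i\le2m_1$, the right side is at least $N\log N-O(n)=n\log n-O(n)$.
\end{proof}

For the dichotomy we use Post's classification \cite{Post}. A \emph{clone} is a set of operations that contains the projections and is closed under composition. An operation $f$ is \emph{idempotent} if $f(0,\dots,0)=0$ and $f(1,\dots,1)=1$. Every clone of idempotent Boolean operations has at least one of the following properties:
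\begin{enumerate}[(i)]
\item it contains $\wedge$ and $\vee$, or it contains $\maj$ and $\xor$;
\item it preserves the relation $\{00,01,10\}$, or it preserves the relation $\{01,10,11\}$;
\item each of its operations is a sum modulo $2$ of an odd number of variables.
\end{enumerate}
In the notation of \cite{BCRV}, the clone is one of $\mathrm R_2,\mathrm M_2,\mathrm D_1$, or it is contained in one of $\mathrm S^2_{12},\mathrm S^2_{02},\mathrm L_2$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
A nonempty set closed under $\wedge$ and $\vee$ is defined by fixing some coordinates and imposing inequalities $x_i\le x_j$. Together with $0\le x\le1$, these form a totally unimodular system. So there are at most $n(n-1)+2n$ facets. A nonempty set closed under $\maj$ and $\xor$ is determined by its projections to pairs of coordinates, and these are affine. It is therefore defined by fixed coordinates and equations $x_i=x_j$ or $x_i=1-x_j$. Its convex hull is affinely a cube, with at most $2n$ facets.

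In the remaining case, the idempotent operations in the clone generated by $\mathcal O$ form a clone satisfying (ii) or (iii). So they preserve the stable sets of every graph, or the complements of those stable sets, or every linear code. By Theorem~\ref{thm:main}, they preserve some $V\subseteq\{0,1\}^{n-2}$ with $\phi(V)\ge c^{n-2}(n-2)!$.

Let $\widehat V\subseteq\{0,1\}^n$ be the closure of $V\times\{(0,1)\}$ under $\mathcal O$. Applying an operation $f$ of the clone to points of $V\times\{(0,1)\}$ gives a point ending in $(0,1)$ exactly when $f$ is idempotent. Hence the face of $\widehat V$ on which the last two coordinates are $(0,1)$ is a copy of $V$. Now (F1) completes the proof.
\end{proof}

\section{Final remarks}

Our results concern particular classes of polytopes. They do not improve the bounds on $g(n)$ itself, and they do not decide the conjecture of \cite{CF} on the size of $\log(n!/g(n))$. We have made no attempt to optimize the constants in Theorem~\ref{thm:main}, and our $c$ is very small.

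The term $\log^2n$ in Theorem~\ref{thm:knap} is the size of a circuit that multiplies two numbers of $O(\log n)$ bits. The circuits of Harvey and van der Hoeven \cite{HH} multiply $p$-bit numbers with $O(p\log p)$ gates. With them, the same proof gives $\gk(n)\ge(n-O(\log n\log\log n))!$, which is close to \eqref{eq:CF}.

On the factorial side of Theorem~\ref{thm:dich}, two behaviors occur. If $\mathcal O$ generates $\maj$ or $\xor$, then $g_{\mathcal O}(n)=n!\,e^{-\Theta(n)}$ by Proposition~\ref{prop:upper}. If the idempotent operations that it generates preserve all down-closed sets, or all up-closed sets, then we can use knapsack sets in the last proof and obtain $g_{\mathcal O}(n)=n!\,e^{-o(n)}$. By Post's classification, the only other classes are defined by clauses of some bounded width $k\ge3$. We expect them to behave like stable sets. The following statement, which is Proposition~\ref{prop:upper} when $k=2$, would turn the dichotomy into a trichotomy.

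\begin{conjecture}
For every $k$ there is a constant $\theta_k<1$ such that the convex hull of the satisfying assignments of a $k$-SAT formula in $n$ variables has $O(\theta_k^n\,n!)$ facets.
\end{conjecture}

\end{document}
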